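# Random walks interacting with their barycentre: Recurrence and transience

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random walks $(X_n)$ in $\mathbb R^d$ whose drift is
$$\mathbb E[X_{n+1}-X_n\mid\mathcal F_n]\approx\rho\,\frac{X_n-G_n}{|X_n-G_n|^{1+\beta}},$$
where $G_n$ is the barycentre of the past trajectory. Comets, Menshikov, Volkov and Wade determined when $X_n-G_n$ is recurrent, and conjectured that the same criterion applies to $X_n$. We complete the classification of $X_n$ for $\beta>0$. The conjecture holds if $\beta\ne1$ or $d=1$, and fails for $\beta=1$ in every dimension $d\ge2$. For $\beta=1$, the planar walk is recurrent however strong the repulsion. In dimension $d\ge3$, with unit covariance, the walk is recurrent if and only if $\rho\le-\frac14\big(d+\sqrt{d^2+4d-8}\big)$.

## 1. Introduction

Random motions that are attracted or repelled by their own past serve as models of growing polymers. A basic example is the Brownian polymer of Durrett and Rogers [5]. Cranston and Le Jan [4] showed that a linear attraction makes its path converge. Benaïm, Ledoux and Raimond [1] treated interactions through the normalised occupation measure on compact manifolds. Chambeu and Kurtzmann [2] considered diffusions on $\mathbb R^d$ that feel their past only through its mean. Their method is to subtract this mean. The recentred process $Y$ obeys a closed equation, and the mean is recovered by integrating $Y_t\,dt/t$. They found in this way that the diffusion can escape to infinity even when $Y$ converges.

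Comets, Menshikov, Volkov and Wade [3] introduced a discrete model in which the interaction decays with distance. Put
$$G_n=\frac1n\sum_{k=1}^nX_k,\qquad Y_n=X_n-G_n,\qquad \xi_n=X_{n+1}-X_n .$$
The walk has a drift of size $\rho|Y_n|^{-\beta}$ in the direction of $Y_n$. For $\beta<1$ and $\rho>0$, they proved that $X$ is transient, with a limiting direction. In the other cases they obtained upper bounds on $|X_n|$ and decided whether $Y$ is recurrent. They left the recurrence of $X$ itself open, conjecturing that $X$ is transient exactly when $Y$ is. We know of no later progress on this question.

We answer it here, following the approach of [2]. The decomposition, which is also used in [3], reads
$$Y_{k+1}=\frac{k}{k+1}(Y_k+\xi_k),\qquad G_{k+1}-G_k=\frac{Y_{k+1}}k .\tag{1.1}$$
We study $Y$ first, then sum to obtain $G$, and finally ask whether $Y$ keeps meeting the moving target $-G$. In contrast with [2], $Y$ does not converge, and the sum defining $G$ can be dominated by the largest excursions of $Y$. The main difficulty is to show that these excursions do not cancel each other, without assuming exact symmetry or a Markov property.

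Our radial estimates use Lamperti's Lyapunov functions [10, 11]. Exponents for sums along excursions of Lamperti processes were found by Hryniv, Menshikov and Wade [9]. Fournier and Tardif [7] obtained the corresponding stable limits for a kinetic diffusion. The fact that large excursions forget their initial direction is central to [7] and [8].

Section 2 gives the assumptions and results. Section 3 presents an example and explains where the threshold comes from. Section 4 studies $Y$ and its sums, and Section 5 returns to $X$ and proves the theorems.

## 2. Assumptions and main results

### 2.1. Assumptions

Let $X_1$ be deterministic, let $(\mathcal F_n)$ be the natural filtration, and write $\mathbb P_n,\mathbb E_n$ for conditioning on $\mathcal F_n$. Put $\hat y=y/|y|$. Fix $\beta>0$ and $\rho\in\mathbb R$, with $\rho\neq0$ if $\beta<1$. We make the following assumptions, of the type introduced in [3], on the conditional law of $\xi_n$.

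1. (*Bounded steps and ellipticity.*) There are $B\ge1$ and $\varepsilon_0>0$ such that $|\xi_n|\le B$ and $\mathbb P_n(\xi_n\cdot e\ge\varepsilon_0)\ge\varepsilon_0$ for every unit vector $e$.
2. (*Drift.*) When $|Y_n|\ge2$,
$$\mathbb E_n\xi_n=\rho|Y_n|^{-\beta}\hat Y_n+O\big(|Y_n|^{-\beta}\log^{-2}|Y_n|\big).$$
3. (*Covariance, required only if $\beta\ge1$.*) There is $\sigma>0$ such that, when $|Y_n|\ge2$,
$$\mathbb E_n[\xi_n\xi_n^{\mathsf T}]=\sigma^2I+O\big(\log^{-2}|Y_n|\big).$$

The implied constants are deterministic. These assumptions are preserved by conditioning on an initial path $X_1,\dots,X_n$. Our conditional estimates are uniform in that path, so they also apply at stopping times. To prove a uniform asymptotic bound, we may argue along an arbitrary sequence of initial paths and extract subsequences. The letters $c,C$ denote positive constants that may change from line to line.

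We use three standard facts.

- **(F1)** Let $(\mathcal G_j)$ be a filtration and $E_j\in\mathcal G_{j+1}$. Almost surely, infinitely many $E_j$ occur if $\sum_j\mathbb P(E_j\mid\mathcal G_j)=\infty$ (Lévy's Borel–Cantelli lemma).
- **(F2)** Almost surely, $X$ visits a given set $D$ infinitely often if $\mathbb P_n(\exists k\ge n:X_k\in D)\not\to0$ (Lévy's zero–one law).
- **(F3)** Let $V_k,a_k,b_k\ge0$ be adapted, with $\mathbb E_kV_{k+1}\le V_k-a_k+b_k$. Almost surely, $\sum b_k<\infty$ implies $\sum a_k<\infty$ (Robbins and Siegmund [12]).

### 2.2. Results

**Definition 2.1.** A process $Z$ is *recurrent* if $\liminf|Z_n|<\infty$ a.s., and *transient* if $|Z_n|\to\infty$ a.s.

For $\beta=1$, the process $Y$ is recurrent if $\rho\le\rho_Y:=\sigma^2(2-d)/2$, and transient otherwise ([3]; see also Corollary 4.3). Our main result is the classification of $X$.

**Theorem 2.2.** *Let $\beta=1$.*

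1. *If $d=1$, then $X$ is recurrent for $\rho\le\sigma^2/2$ and transient otherwise.*
2. *If $d=2$, then $X$ is recurrent for every $\rho$.*
3. *If $d\ge3$, then $X$ is recurrent for $\rho\le\rho_X$ and transient otherwise, where*
$$\rho_X=-\frac{\sigma^2}4\Big(d+\sqrt{d^2+4d-8}\Big).$$

Both implications of the conjecture therefore fail. For $d=2$ and $\rho>0$, $Y$ is transient and $X$ is recurrent. For $d\ge3$ and $\rho_X<\rho\le\rho_Y$, $Y$ is recurrent and $X$ is transient.

**Theorem 2.3.**

1. *If $\beta>1$, then $X$ is recurrent for $d\le2$ and transient for $d\ge3$.*
2. *If $0<\beta<1$ and $\rho<0$, then $X$ is recurrent in every dimension.*

The remaining case $\beta<1$, $\rho>0$ is the one solved in [3]. That paper also allows a non-decaying drift, $\beta=0$, about which we make no claim.

## 3. An example

Consider the nearest-neighbour walk on $\mathbb Z^d$ that takes the unit step $e$ with probability
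$$\frac1{2d}+\frac\rho2\,\frac{e\cdot Y_n}{|Y_n|^2}$$
when $|Y_n|\ge1+2d|\rho|$, and with probability $1/(2d)$ otherwise. The assumptions hold with $\beta=1$ and $\sigma^2=1/d$. Every step has probability at least $1/(4d)$, so recurrence means that every site is visited infinitely often. In $\mathbb Z^3$ the two thresholds are $\rho_Y=-1/6$ and $\rho_X=-(3+\sqrt{13})/12$.

The following heuristic is not used in the proofs. The norm $|Y|$ resembles a Bessel process of dimension $2-\alpha$, where
$$\alpha=2-d-2\rho/\sigma^2 .$$
Suppose that $2<\alpha<3$. The largest excursion before time $n$ has height $n^{1/\alpha}$ and duration $n^{2/\alpha}$. By (1.1), it displaces $G$ by $n^{3/\alpha-1}$. The fraction of time that $Y$ spends near a given point at distance $g$ is of order $g^{-(d-2+\alpha)}$. One thus expects transience exactly when
$$(3/\alpha-1)(d-2+\alpha)>1.\tag{3.1}$$

For $d\ge3$ and $\alpha>0$, inequality (3.1) is equivalent to
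$$\alpha<\alpha_c:=\tfrac12\big(4-d+\sqrt{d^2+4d-8}\big)\in(2,3).$$
The condition $\alpha<\alpha_c$ is the same as $\rho>\rho_X$.

## 4. Study of $Y$ and of its sums

Until Section 5.5 we take $\beta=1$. This covers Theorem 2.3(1), since a walk with $\beta>1$ satisfies the assumptions with $\beta=1$ and $\rho=0$. Rescaling space, we assume that $\sigma=1$. Put $\bar\alpha=\max(\alpha,2)$.

By (1.1), $|Y_k|\le B(k-1)/2$. Hence the steps of $Y$ are bounded by $2B$, and those of $G$ by $B$.

### 4.1. Radial behaviour

Let $\mathcal L=\frac12\Delta+\rho|y|^{-2}y\cdot\nabla$ and $\mathsf Df=\mathbb E_kf(Y_{k+1})-f(Y_k)$. Suppose that $|\nabla^if(y)|=O(|y|^{\lambda-i})$ for $i=1,2,3$. For large $|Y_k|$, Taylor's formula gives
$$\mathbb E_kf(Y_k+\xi_k)-f(Y_k)=\mathcal Lf(Y_k)+O\big(|Y_k|^{\lambda-2}\log^{-2}|Y_k|\big).\tag{4.1}$$
To obtain $\mathsf Df$ one adds a term $O(|Y_k|^\lambda/k)$. This term is nonpositive if $f$ is an increasing function of $|y|$.

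We have $\mathcal L|y|^\lambda=\frac12\lambda(\lambda-\alpha)|y|^{\lambda-2}$. Set $s(t)=t^\alpha$ if $\alpha>0$, and $s(t)=\log t$ if $\alpha=0$. For large $t$ put
$$s_\pm(t)=s(t)\big(1\pm\log^{-1/2}t\big),$$
and extend $s_\pm$ to positive increasing functions on $[0,\infty)$. As functions of $t=|y|$, they satisfy $\mathcal Ls_\pm\sim\mp c\,t^{\alpha-2}\log^{-3/2}t$.

Consequently $\mathsf D|Y|^2\le C$ everywhere. For $R$ large and $|Y_k|>R$,
$$\mathsf D|Y|^\lambda\le-c|Y_k|^{\lambda-2}\quad(0<\lambda<\alpha),\qquad \mathsf Ds_+\le0\quad(\alpha\ge0).\tag{4.2}$$
If moreover $k\ge n$ and $|Y_k|^2\le c_0n$, with $c_0$ small, then
$$\mathsf D|Y|^\lambda\ge c|Y_k|^{\lambda-2}\quad(\lambda>\max(\alpha,0)),\qquad \mathsf D\Big(s_-+\frac{C_1}n|Y|^{\alpha+2}\Big)\ge0\quad(\alpha\ge0).\tag{4.3}$$
In the last inequality, $C_1$ is chosen to compensate the term $O(|Y_k|^\alpha/k)$. The constants may depend on $\lambda$.

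**Lemma 4.1.** *Let $r\ge2B$.*

(i) $\mathbb P(\max_{k\le n}|Y_k|\ge r)\le Cnr^{-\bar\alpha}$.

(ii) *If $2<\lambda<\alpha$, then $\sum_{k\le n}\mathbb E|Y_k|^{\lambda-2}\le Cn$.*

(iii) *If $2<\alpha<\mu$, then $\mathbb E\big[\sum_{k\le n}|Y_k|^{\mu-2};\ \max_{k\le n}|Y_k|<r\big]\le Cnr^{\mu-\alpha}$.*

*Proof.* For (i), apply optional stopping to $|Y|^2$ or to $s_+(|Y|)$, whose drifts are bounded above. For (ii), sum the inequality $\mathsf D|Y|^\lambda\le C-c|Y_k|^{\lambda-2}$.

For (iii), let $f(t)=s_+(t)-c_1r^{\alpha-\mu}t^\mu$. If $c_1$ is small, then $f$ is increasing on $[R-2B,2r]$ and bounded below on $[0,2r]$, uniformly in $r$. By (4.1), $\mathsf Df\le C-cr^{\alpha-\mu}|Y_k|^{\mu-2}$ when $|Y_k|<r$. Sum over the times $k\le n$ that precede the first passage above $r$. ∎

Given a starting time $n$, let $T_r=\inf\{k\ge n:|Y_k|\ge r\}$.

**Lemma 4.2.** *The time $T_r$ is a.s. finite. If $r$ is large and $r^2\le c_0n$, the following hold.*

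(i) *For $\lambda>\max(\alpha,0)$, $\ \mathbb E_n\sum_{n\le k<T_r}(1+|Y_k|)^{\lambda-2}\le Cr^\lambda$.*

(ii) *If $\alpha>2$, then $\mathbb E_n(T_r-n)\le Cr^\alpha$.*

(iii) *If $d=1$, $\alpha\ge0$ and $|Y_n|\le R$, then $Y_{T_r}$ has either prescribed sign with probability at least $c$.*

*Proof.* By (1.1), $(k+m)Y_{k+m}=kY_k+\sum_{j=k}^{k+m-1}j\xi_j$. So, for any unit vector $e$, with probability at least $\varepsilon_0^m$ we have
$$Y_{k+m}\cdot e\ge\varepsilon_0m/2-|Y_k|.$$
This proves that $T_r<\infty$.

Fix $m\ge6R/\varepsilon_0$. A *round* starts at a time when $|Y|\le R$, runs for $m$ steps, and then continues until $|Y|\le R$ or $|Y|\ge r$. After its first $m$ steps, $Y\cdot e\ge2R$ with probability at least $\varepsilon_0^m$. By optional stopping and the first part of (4.3), a round ends at $T_r$ with probability at least $cr^{-\lambda}$. The mean time spent in $\{|Y|\le R\}$ before $T_r$ is therefore at most $Cr^\lambda$. Summing
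$$\mathsf D|Y|^\lambda\ge c(1+|Y_k|)^{\lambda-2}-C\mathbf 1_{\{|Y_k|\le R\}}$$
gives (i).

If $\alpha\ge0$, the second parts of (4.2) and (4.3) show that a round ends at $T_r$ with probability between $c/s(r)$ and $C/s(r)$. For $d=1$ the lower bound holds for each sign separately, which gives (iii). For $\alpha>2$, the mean time spent in $\{|Y|\le R\}$ is at most $Cr^\alpha$. Summing $\mathsf D|Y|^2\le-c+C\mathbf 1_{\{|Y_k|\le R\}}$ gives (ii). ∎

The next statement is due to [3]. We include a proof under our assumptions.

**Corollary 4.3.** *If $\alpha\ge0$, then a.s. $|Y_k|\le R$ infinitely often. If $\alpha<0$, then $Y$ is transient.*

*Proof.* The first claim holds because $s_+(|Y|)$ is a positive supermartingale outside the ball of radius $R$, while $\limsup|Y_k|=\infty$.

Let $0<p<-\alpha$. By (1.1) and (4.1), $(k|Y_k|)^{-p}$ is a supermartingale while $|Y_k|$ is large. By Lemma 4.2(i) with $\lambda=2$, $|Y|$ reaches $n^{1/4}$ during $[n,2n]$, except with probability $Cn^{-1/2}$. It then stays above $n^{1/8}$ until time $4n$, except with probability $Cn^{-p/8}$. Apply the Borel–Cantelli lemma along powers of two. ∎

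### 4.2. Shape and direction of large excursions

**Lemma 4.4.** *Suppose that $r\to\infty$, $r^2/n\to\theta\in[0,\infty)$ and $Y_n/r\to y_0$, where $0<a<|y_0|<a'$. Stop the process $Y_{n+\lfloor r^2t\rfloor}/r$ when its norm leaves $(a,a')$. It converges in law, jointly with the exit time, to the solution of*
$$dy_t=dW_t+\frac{\rho\,y_t}{|y_t|^2}\,dt-\frac{\theta\,y_t}{1+\theta t}\,dt,\tag{4.4}$$
*stopped in the same way.*

*Proof.* The rescaled steps are $O(1/r)$. Their conditional mean and covariance per unit time converge to the coefficients of (4.4), uniformly on a slightly larger annulus, where those coefficients are smooth. These are the hypotheses of the martingale diffusion approximation theorem [6, Theorem 7.4.1], localised to that annulus. The theorem requires no Markov property. The exit time is a.s. continuous at the limit path, since a nondegenerate diffusion crosses a sphere as soon as it touches it. ∎

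**Lemma 4.5.** *Let $d\ge2$. There is a function $w$, with $w(a)\to0$ as $a\to0$, such that the following holds. If $r\to\infty$, $r^2/n\to0$ and $|Y_n|\le ar$, then the conditional law of $\hat Y_{T_r}$ is within Wasserstein distance $w(a)+o(1)$ of the uniform law on the sphere.*

*Proof.* Let $H$ be a spherical harmonic of degree $l\ge1$, and let $\lambda>\max(\alpha,0)$ solve $\lambda(\lambda-\alpha)=l(l+d-2)$. Then $f(y)=|y|^\lambda H(\hat y)$ satisfies $\mathcal Lf=0$.

Fix $\lambda'\in(\max(\alpha,0),\lambda)$ and $\eta>0$. Once $r^2/n$ is small, (4.1) gives, before $T_r$,
$$|\mathsf Df|\le\eta(1+|Y_k|)^{\lambda-2}+C_\eta(1+|Y_k|)^{\lambda'-2}.$$
By Lemma 4.2(i), $\mathbb E_nf(Y_{T_r})=f(Y_n)+o(r^\lambda)$. Hence
$$\limsup|\mathbb E_nH(\hat Y_{T_r})|\le a^\lambda\|H\|_\infty .$$
The lemma follows because spherical harmonics span a dense subspace of the continuous functions on the sphere. ∎

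### 4.3. Large excursions do not cancel

In this subsection $d\ge3$ and $\alpha<3$. We first treat an idealised process.

Fix $0<a<b<1$ and $|y_0|<2$. Let $y$ follow (4.4) with $\theta=0$ while $|y|>a$. Whenever $|y|\le a$, possibly at time $0$, move it to an independent uniform point of the sphere of radius $b$. Stop when $|y|=2$. Put $z_t=z_0+\int_0^ty_u\,du$, and let $\ell$ be the total length of this curve.

**Lemma 4.6.** *There is $C$, depending only on $d$ and $\alpha$, such that $\mathbb E\ell\le C$ and, for $0<\zeta<1$ and $|z_0|\ge\zeta^{1/20}$,*
$$\mathbb P\big(\min_t|z_t|\le3\zeta\big)\le C\zeta^{1/10}.$$

*Proof.* The jumps increase $|y|$, so $|y_t|^3-\frac32(3-\alpha)\int_0^t|y_u|\,du$ is a submartingale. This bounds $\mathbb E\ell$.

We may assume that $\zeta$ is small. Condition on the whole radial process. By the skew-product decomposition, between jumps $\hat y$ is a spherical Brownian motion run with the clock $\int|y_u|^{-2}du$.

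Let $\eta=\zeta^{4/5}$. Let $t_1$ be the first time at which the clock equals $\eta$, or $y$ is moved, or $y$ is stopped. The length $\ell_1$ covered by then is at most $8\eta$, so the curve has not come within $3\zeta$ of the origin. The point $z_*=z_0+\ell_1\hat y_0$ (read $z_0$ if $\ell_1=0$) is determined by the radial process, and
$$|z_*|\ge\tfrac12\zeta^{1/20},\qquad \mathbb E|z_{t_1}-z_*|\le C\eta^{3/2}.$$

Unless the process has stopped, $\hat y_{t_1}$ has density at most $C\eta^{-(d-1)/2}$ with respect to the uniform law. So the law of the remaining curve $(z_t-z_{t_1})_{t\ge t_1}$ is at most $C\eta^{-(d-1)/2}$ times a rotation-invariant law on curves of length at most $\ell$.

If $|z_{t_1}-z_*|\le\zeta$ and $\min|z_t|\le3\zeta$, the remaining curve comes within $4\zeta$ of $-z_*$. Mark its points at arc lengths $0,\zeta,2\zeta,\dots$. One of them is then within $5\zeta$ of $-z_*$. Under a rotation-invariant law, each marked point does so with probability at most $C(\zeta/|z_*|)^{d-1}$. The conditional probability we want is thus at most
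$$C\frac{\eta^{3/2}}{\zeta}+C\,\frac{1+\ell}{\zeta}\Big(\frac{\zeta^{19/20}}{\eta^{1/2}}\Big)^{d-1}\le C(1+\ell)\zeta^{1/10},$$
where we used $d\ge3$. Now average over the radial process. ∎

For the walk, the natural size of the pair $(Y_k,G_k)$ is
$$N_k=\max\big(|Y_k|,\ (k|G_k|)^{1/3}\big).$$

**Lemma 4.7.** *There is $C$ with the following property. For each $\varepsilon\in(0,\frac12)$, if $n$ and $r=N_n$ are large enough, then*
$$\mathbb P_n\big(N_k\le\varepsilon r\text{ for some }k\in[n,\,T_{2r}\wedge(n+n/\log n)]\big)\le C\varepsilon^{3/20}.$$

*Proof.* We bound the upper limit along a sequence of initial paths with $n,r\to\infty$. We may assume that $\varepsilon$ is small and that $r^2/n$ has a limit in $[0,\infty]$.

Suppose first that this limit is positive, so that the time window is $o(r^2)$. If $|Y_n|=r$, the drift of $Y$ is $O(1/r+r/n)$ while $r/2\le|Y|\le2r$. By Doob's inequality, $Y$ then moves by $o(r)$ in probability. Otherwise $n|G_n|=r^3$, and $nG_k$ moves by $o(r^3)$ before $T_{2r}$. In both cases the probability tends to zero.

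From now on $r^2/n\to0$.

*Step 1: reduction.* Put $\zeta=\varepsilon^3$ and
$$z_k=r^{-3}\Big(nG_n+\sum_{j=n+1}^kY_j\Big).$$
By Lemma 4.2(i) with $\lambda=3$, the path $(z_k)_{n\le k\le T_{2r}}$ has bounded mean length. Within the time window, (1.1) shows that $|z_k-nG_k/r^3|$ is at most this length divided by $\log n$. It is therefore enough to bound the probability that
$$|z_k|\le2\zeta\quad\text{and}\quad|Y_k|\le\varepsilon r\qquad\text{for some }k\le T_{2r}.$$

If $|z_n|<\zeta^{1/20}$, then $|Y_n|=r$. By Lemma 4.4, except with probability $C\zeta^{1/20}+o(1)$, $Y$ stays within $r/2$ of $Y_n$ for $\lceil5\zeta^{1/20}r^2\rceil$ steps. The event above does not occur during these steps, and after them $|z|\ge\zeta^{1/20}$. At this cost we may restart. We can thus assume that the initial values of $Y/r$ and $z$ converge to $y_0$ and $z_0$, with $|y_0|\le3/2$ and $|z_0|\ge\zeta^{1/20}$.

*Step 2: deleting small excursions.* Fix $0<a\le b/2<1/2$ with $a\ne|y_0|$. Each time $|Y|\le ar$, delete the steps of $z$ until $|Y|\ge br$. Take $\lambda\in(\max(\alpha,0),3)$. By Lemma 4.2(i), the steps deleted before $T_{2r}$ have mean total length at most $Cb^{3-\lambda}+o(1)$.

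What remains is an initial piece, possibly empty, followed by pieces that start when $|Y|$ reaches $br$ and end when it leaves $(ar,2r)$. For each piece, record its trace relative to its starting point (with the Hausdorff metric), its displacement, and the side of exit.

*Step 3: comparison.* Let $Q_e$ be the law of such a piece for the diffusion (4.4) with $\theta=0$, started at $be$. Let $Q$ be the average of $Q_e$ over the sphere. Rotating the diffusion and using the bound on the mean length, we see that the Wasserstein distance between $Q_e$ and $Q_{e'}$ is at most $C|e-e'|$, uniformly in $a$ and $b$.

By Lemma 4.4, the initial piece converges to that of the idealised process. Consider a later piece, conditionally on the past up to the end of the preceding one. By Lemmas 4.4 and 4.5, its law is within Prokhorov distance $C\sqrt{w(a/b)}+o(1)$ of $Q$, uniformly in that past. We may therefore couple the pieces, one after another, with the independent pieces of the idealised process. The number of the latter has a geometric tail depending only on $b$, because the probability of an outer exit increases as $a$ decreases.

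Let $r\to\infty$, then $a\to0$, then $b\to0$. With probability tending to one, the trace of $(z_k)_{k\le T_{2r}}$ is within distance $\zeta$ of the idealised curve. The bound of Lemma 4.6 is uniform in $a$ and $b$. So the upper limit is at most $C\zeta^{1/20}+C\zeta^{1/10}\le C\varepsilon^{3/20}$. ∎

**Proposition 4.8.** *Let $\gamma=3/\bar\alpha-1$. For every $\gamma'<\gamma$, almost surely $\max(|Y_k|,|G_k|)\ge k^{\gamma'}$ for all large $k$.*

*Proof.* With $C$ as in Lemma 4.7, fix $\varepsilon$ so small that
$$2^{-1/10}+C\varepsilon^{3/20}(\varepsilon/2)^{-1/10}\le1.$$
Start at a large time $t_0=m$. Let $t_{i+1}$ be the first time after $t_i$ at which $N\le\varepsilon N_{t_i}$ or $N\ge2N_{t_i}$. By (1.1), $N_{k+1}\ge N_k/2$ whenever $N_k$ is large. Lemma 4.7 thus shows that
$$N_{t_i}^{-1/10}\,\mathbf 1_{\{t_i\le m+m/\log m\}}$$
is a supermartingale for as long as $N_{t_i}$ exceeds a large constant. Hence, for large $u$,
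$$\mathbb P_m\big(N_k\le\varepsilon u\text{ for some }k\in[m,m+m/\log m]\big)\le(u/N_m)^{1/10}.\tag{4.5}$$

Let $0<\nu<\nu'<1/\bar\alpha$. Starting from a large $n_0$, put $n_{i+1}=n_i+\lfloor n_i/(3\log n_i)\rfloor$. Apply Lemma 4.2(i) with $\bar\alpha<\lambda<1/\nu'$. It shows that $|Y|$ reaches $n_i^{\nu'}$ during $[n_i,n_{i+1}]$, except with probability $O(n_i^{-c})$. By (4.5), applied at that moment, $N_k\ge k^\nu$ throughout $[n_{i+1},n_{i+2}]$, again except with probability $O(n_i^{-c})$.

These probabilities are summable, since $\log n_i\asymp\sqrt i$. So, for all large $k$, either $|Y_k|\ge k^\nu$ or $|G_k|\ge k^{3\nu-1}$. We have $\nu>3\nu-1$, and $3\nu-1$ can be taken arbitrarily close to $\gamma$. ∎

## 5. Asymptotics of $X$

### 5.1. Transience in dimension at least three

**Proposition 5.1.** *If $d\ge3$ and $\alpha<\alpha_c$, then $X$ is transient.*

*Proof.* Take $0<\gamma_1<\gamma'<\gamma$ and $0<p<d-2$, and put $g_k=k^{\gamma_1}$. For a large constant $M$, let $f(x)=(M^2+|x|^2)^{-p/2}$. Then
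$$\Delta f\le-c\,(M^2+|x|^2)^{-p/2-1}.$$
Let $\chi\ge0$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set $V_k=f(X_k)\chi(X_k/g_k)$.

Call $k$ *regular* if $\max(|Y_k|,|G_k|)\ge k^{\gamma'}$. Let $k$ be large and regular, with $|X_k|\le3g_k$. Then $|Y_k|\ge k^{\gamma'}/2$, so $\xi_k$ has mean $o(1/g_k)$ and second moment $I+o(1)$.

If $|X_k|\le g_k-B$, the cutoff plays no role. Taylor's formula bounds the drift of $V$ by $-c(M^2+|X_k|^2)^{-p/2-1}$, provided $M$ is large. If $g_k-B\le|X_k|\le3g_k$, the drift is at most
$$Cg_k^{-p-2}+Cg_k^{-p}/k\le Cg_k^{-p-2}.$$
If $|X_k|>3g_k$, the drift is zero. Thus, for large $k$,
$$\mathbb E_kV_{k+1}-V_k\le-c\,\mathbf 1_{\{|X_k|\le M\}}+Cg_k^{-p-2}\mathbf 1_{\{|Y_k|\ge g_k\}}+C\,\mathbf 1_{\{k\text{ not regular}\}}.$$

The last term is a.s. summable by Proposition 4.8. Consider the middle term. If $\alpha\le2$, then $\gamma=1/2$, and we can choose the parameters so that $\gamma_1(p+2)>1$. If $2<\alpha<\alpha_c$, then by (3.1) we can choose them, together with $\lambda\in(2,\alpha)$, so that $\gamma_1(p+\lambda)>1$. Lemma 4.1(ii) then gives
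$$\sum_kg_k^{-p-2}\,\mathbb P(|Y_k|\ge g_k)\le\sum_kk^{-\gamma_1(p+\lambda)}\,\mathbb E|Y_k|^{\lambda-2}<\infty.$$
By (F3), $|X_k|\le M$ only finitely often. Since $M$ can be arbitrarily large, $X$ is transient. ∎

### 5.2. Reaching the origin

Put $h(r)=1$ if $d=1$, $h(r)=1/\log r$ if $d=2$, and $h(r)=r^{2-d}$ if $d\ge3$.

**Lemma 5.2.** *There are $K,R_0,c>0$ with the following property. Suppose that $u$ is large, $|X_m|\le u$, $|G_m|\ge3Ku$ and $Ku^2\le m$. Then, with conditional probability at least $c\,h(u)$, $X$ enters the ball of radius $R_0$ within $Ku^2$ steps and before $|X|$ reaches $2u$.*

*Proof.* Assume that $|X_m|>R_0$. Let $\tau$ be the exit time of $|X|$ from $(R_0,2u)$, and put $L=\lfloor Ku^2\rfloor$. For $k<\tau$ with $k\le m+L$, we have $|G_k|\ge|G_m|/2-2u$. Hence $|Y_k|\ge Ku$ if $K\ge8$. So $\xi_k$ has mean $O(1/(Ku))$ and second moment $I+O(\log^{-2}u)$.

Define
$$f_\pm(t)=\int_t^{2u}v^{1-d}e^{\pm\psi(v)}\,dv,\qquad\psi(v)=\frac vu+\frac{\log v}{\log u}-\frac2{\sqrt v}.$$
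The function $\psi$ is bounded on $[1,3u]$, uniformly in $u$. With $t=|x|$,
$$\Delta f_\pm=\mp t^{1-d}e^{\pm\psi}\Big(\frac1u+\frac1{t\log u}+\frac1{t^{3/2}}\Big).$$
The drift of $f_\pm(|X|)$ differs from $\frac12\Delta f_\pm$ by at most
$$Ct^{1-d}\Big(\frac1{Ku}+\frac1{t\log^2u}+\frac1{t^2}\Big).$$
Take $K$, $R_0$ and $u$ large. Then $f_-(|X|)$ is a submartingale up to $\tau$, and the drift of $f_+(|X|)$ is at most $-ct^{1-d}/u\le-cf_-(t)/u^2$.

We have $f_+(|X_m|)\asymp f_-(|X_m|)\ge cu^{2-d}$, and $f_+(|X|)\ge-Cu^{1-d}$ up to time $\tau$. Summing the drift of $f_+$ therefore gives
$$\sum_{k=m}^{m+L}\mathbb E_m\big[f_-(|X_k|);\,k<\tau\big]\le Cu^2f_-(|X_m|),$$
with $C$ independent of $K$. If $K$ is large, one term of this sum is at most $\frac12f_-(|X_m|)$. For that $k$, the submartingale property yields
$$\tfrac12f_-(|X_m|)\le f_-(R_0-B)\,\mathbb P_m\big(\tau\le k,\ |X_\tau|\le R_0\big).$$
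Finally, $f_-(u)/f_-(R_0-B)\ge c\,h(u)$. ∎

**Lemma 5.3.** *Let $A\ge2$. Suppose that $r=|Y_n|$ is large enough, depending on $A$, that $r\le A\sqrt n$, and that $|G_n|\le Ar$. Suppose also that*

- *if $d\ge2$: $|G_n|\ge r/A$ or $r\ge\sqrt n/A$;*
- *if $d=1$: $|G_n|\ge r/A$ and $G_nY_n<0$.*

*Then, with conditional probability at least $c_Ah(r)$, $X$ enters the ball of radius $R_0$ by time $n+r^2$ and before $|Y|$ exceeds $3Ar$.*

*Proof.* It suffices to treat sequences along which $r\to\infty$, $Y_n/r\to y_0$, $G_n/r\to g_0$ and $r^2/n\to\theta$. By Lemma 4.4 and (1.1), the rescaled pair $(Y,G)$ converges to $(y,g)$, where
$$g_t=g_0+\int_0^t\frac{\theta\,y_v}{1+\theta v}\,dv.$$
The hypotheses give $g_0\ne0$ or $\theta>0$.

We describe a deterministic path for $y$. If $g_0\neq0$, put $g_*=g_0$. Otherwise, keep $y$ at $y_0$ for a short time, so that $g$ takes a small value $g_*\ne0$. Fix $\eta>0$, small in terms of $|g_*|$, $K$ and $A$. Then move $y$ to $-g_*$, avoiding the origin and staying in the ball of radius $A$. For $d=1$ this is possible by the sign condition. Do so quickly enough that $g$ changes by less than $\eta/2$.

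By Girsanov's theorem, the diffusion stays in any tube around this path with positive probability. So, with probability bounded below, at some time $m\le n+r^2/2$ we have
$$|X_m|\le\eta r,\qquad |G_m-rg_*|\le\eta r,$$
and $|Y|$ has remained below $2Ar$. Apply Lemma 5.2 with $u=\eta r$. On the event given by that lemma, $|Y|$ remains below $3Ar$. ∎

**Remark 5.4.** Let $d\ge2$ and $r\geq2$. Suppose that $\big||Y_n|-|G_n|\big|\le R+3B$ and $|Y_n|\le r\le A\sqrt n$. Then the conclusion of Lemma 5.3 holds for a ball whose radius depends only on $A$ and $R$. Indeed, either $|Y_n|$ is bounded and $X_n$ is already in such a ball, or the lemma applies.

### 5.3. Recurrence in dimension at least three

**Proposition 5.5.** *If $d\ge3$ and $\alpha\ge\alpha_c$, then $X$ is recurrent.*

*Proof.* Put $\kappa=1/(d-2+\alpha)$ and $\mu=\alpha(1+\kappa)$. The condition $\alpha\ge\alpha_c$ means that $\mu\ge3$.

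*Step 1: $n^{-\kappa}\max_{k\le n}|G_k|$ is tight.* Let $n$ be a power of two and $v$ a large constant. For $0\le i\le\log_2n$, put $m_i=2^{-i}n$ and $r_i=v(2^{-i/2}n)^{1/\alpha}$. Let $E$ be the event that $\max_{k\le m_i}|Y_k|<r_i$ for every $i$. By Lemma 4.1(i), $\mathbb P(E^c)\le Cv^{-\alpha}$. Since $|y|\le1+|y|^{\mu-2}$, (1.1) and Lemma 4.1(iii) give
$$\mathbb E\Big[\max_{k\le n}|G_k|;E\Big]\le|X_1|+C\sum_i\frac1{m_i}\,\mathbb E\Big[\sum_{k\le m_i}|Y_k|;E\Big]\le|X_1|+C\sum_ir_i^{\alpha\kappa}\le C_vn^\kappa .$$

*Step 2: counting trials.* Fix $\eta>0$. Choose $A$ such that, with $g=An^\kappa$, the event $\max_{k\le2n}|G_k|\le g$ has probability at least $1-\eta$. From time $n$ on, repeat the following cycle:

1. Wait until $|Y|\le R$.
2. Wait until $|Y|\ge\min(|G|,g)$, and call this time a *trial*.
3. Wait $\lceil4g^2\rceil$ more steps.

By (4.2) with $\lambda=2$, the first stage has mean duration at most $C|Y|^2$, where $Y$ is the position at its start. In the first cycle this duration is $o(n)$ in probability, by Lemma 4.1(i). In later cycles its mean is $O(g^2)$, because $\mathsf D|Y|^2\le C$. Since $g^2=o(n)$, Lemma 4.2(ii) bounds the mean duration of the second stage by $Cg^\alpha$. By Markov's inequality, for large $n$, there are at least $c\eta ng^{-\alpha}$ trials before time $2n$ with probability at least $1-2\eta$.

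At a trial with $|G|\le g$, we have $|G|\le|Y|\le|G|+R+3B$. Apply Remark 5.4 with $r=2g$. The walk visits a fixed ball during the third stage with conditional probability at least $cg^{2-d}$. Hence, with probability at least $1-3\eta$, these conditional probabilities add up over $[n,2n]$ to at least
$$c\eta\,ng^{-(d-2+\alpha)}=c\eta A^{-1/\kappa}.$$

This bound does not depend on $n$. By Fatou's lemma, with probability at least $1-3\eta$ it holds for infinitely many $n=4^i$. For large $i$, the third stages in question do not overlap. Fact (F1) now gives $\liminf|X_k|<\infty$ with probability at least $1-3\eta$. Let $\eta\to0$. ∎

### 5.4. Dimensions one and two

Let $\tau_0=1$. For $j\ge1$, let $\tau_j$ be the first time at which $|Y|\ge2^j$, and put $\Gamma_j=\max_{k\le\tau_j}|G_k|$. Given a large $A$, call $j$ *good* if
$$\Gamma_j\le A2^j,\qquad\tau_j\ge4^j/A,\qquad\text{and, when }\alpha\le0,\quad\tau_j\le A4^j .$$

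**Lemma 5.6.** *With probability at least $1-C/\sqrt A$, there are infinitely many $J$ for which at most $J/\sqrt A$ of the indices $j\le J$ fail to be good.*

*Proof.* Let $\lambda\ge2$ with $\lambda>\alpha$. Lemma 4.2(i), started at time $\lceil4^j/c_0\rceil$, gives $\mathbb E\tau_j\le C2^{\lambda j}$. In particular $\mathbb E\log\tau_J\le CJ$. If $\alpha\le0$ we may take $\lambda=2$, so the third condition fails with probability at most $C/A$. The same holds for the second condition, by Lemma 4.1(i).

By (1.1),
$$\Gamma_j\le|X_1|+C\sum_{i\le j}2^i\sum_{\tau_{i-1}\le k<\tau_i}\frac1k .$$
Hence $\sum_{j\le J}2^{-j}\Gamma_j\le C(1+\log\tau_J)$. The mean number of indices $j\le J$ that are not good is therefore at most $CJ/A$. Markov's inequality and Fatou's lemma conclude. ∎

If $\alpha>0$, optional stopping for $|Y|^{\alpha/2}$ in (4.2) gives, for large $j$,
$$\mathbb P_{\tau_j}\big(|Y_k|\le R\text{ for some }k\in[\tau_j,\tau_{j+1})\big)\ge c.\tag{5.1}$$

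**Proposition 5.7.** *If $d=2$, then $X$ is recurrent.*

*Proof.* Let $j$ be large and good, and fix $m$ with $2^m>12A$. We claim that, given $\mathcal F_{\tau_j}$, the walk visits a ball of radius $R_A$ between $\tau_j$ and $\tau_{j+m}$ with probability at least $c_A/j$.

If $\alpha\le0$, or if $|G_{\tau_j}|\ge|Y_{\tau_j}|$, this is Lemma 5.3 with constant $2A$. Otherwise, wait until $|Y|\le\max(|G|,R)$. By (5.1), this happens before $\tau_{j+1}$ with probability at least $c$. At that moment $\big||Y|-|G|\big|\le R+3B$, and Remark 5.4 applies with $r=2^{j+1}$. This proves the claim.

On the event of Lemma 5.6, $\sum_{j\text{ good}}1/j=\infty$. Apply (F1) to each residue class modulo $m$, and let $A\to\infty$. ∎

**Proposition 5.8.** *If $d=1$, then $X$ is transient for $\alpha<0$ and recurrent for $\alpha\ge0$.*

*Proof.* Let $\alpha<0$. By Corollary 4.3, $Y$ tends to $+\infty$ or to $-\infty$. By (1.1), $G$ eventually moves in the same direction, so $|X|\to\infty$.

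For $\alpha\ge0$, the steps are bounded and the assumptions are invariant under reflection. So it suffices to show that a.s. $\liminf X_k<+\infty$.

*The case $\alpha>0$.* Put $\varepsilon=\sqrt{c_0/A}$. Let $E_j$ be the event that $Y_k\le-\varepsilon2^j$ for some $k\in[\tau_j,\tau_{j+1})$. If $j$ is large and good, then (5.1) and Lemma 4.2(iii) give $\mathbb P_{\tau_j}(E_j)\ge c$, with $c$ independent of $A$.

Take $A$ large, and work on the event of Lemma 5.6. By the strong law for bounded martingale differences, there are infinitely many $j$ such that $E_j$ occurs and both $j$ and $j+1$ are good. At the corresponding times $k$,
$$Y_k\le-\varepsilon2^j,\qquad|Y_k|\le2\sqrt{Ak},\qquad|G_k|\le(2A/\varepsilon)|Y_k|.$$
Either $X_k\le0$, or $G_k>|Y_k|$ and Lemma 5.3 applies. By (F2), $X_k\le R_0$ infinitely often. Let $A\to\infty$.

*The case $\alpha=0$.* Lemma 4.1(i), the Borel–Cantelli lemma along powers of two, and (1.1) give $|G_n|\le n^{17/32}$ eventually. By Corollary 4.3, there are infinitely many such $n$ with $|Y_n|\le R$. Start from one of them.

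By Lemma 4.2(i) and (iii), with probability at least $c$, the time $m=T_{n^{1/4}}$ satisfies $m\le2n$ and $Y_m<0$. For large $t$ we have $ts_-'(t)\le1$. So (1.1) and (4.1) show that
$$s_-(|Y_k|)+\log(k/m)$$
is a submartingale until $Y$ returns to $[-R,R]$. Stop it at that return or at $n'=\lfloor n^{9/8}\rfloor$, whichever comes first. It starts at $(\frac14-o(1))\log n$ and never exceeds $2\log n$. At a return it is at most $(\frac18+o(1))\log n$. Hence $Y$ stays negative until $n'$ with probability at least $1/20$, and $G$ decreases during this time.

By Lemma 4.2(i) with $\lambda=2$, $|Y|$ reaches $n^{35/64}$ during $[n'/2,n']$ with probability $1-o(1)$. When all these events occur, at that moment
$$X\le-n^{35/64}+n^{17/32}+2n^{1/4}<0.$$
Fact (F2) concludes. ∎

Propositions 5.1, 5.5, 5.7 and 5.8 prove Theorem 2.2, and with it Theorem 2.3(1).

### 5.5. Slowly decaying attraction

*Proof of Theorem 2.3(2).* Now $0<\beta<1$ and $\rho<0$. Since $|Y_{k+1}|\le|Y_k+\xi_k|$, Taylor's formula gives $\mathsf D|Y|^3\le C-c|Y_k|$. Therefore
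$$\sum_{k\le n}\mathbb E|Y_k|\le Cn,\qquad\mathbb E\max_{k\le n}|G_k|\le C\log n .$$
So, with probability at least $1-C/A$, at least half of the times $k\in[n,2n]$ satisfy
$$|Y_k|\le A,\qquad|G_k|\le A\log n.\tag{5.2}$$

Put $\varepsilon=1/(2A)$. For large $|X_j|$ we have $|X_{j+1}|-|X_j|=\xi_j\cdot\hat X_j+O(1/|X_j|)$, and the drift tends to zero as $|Y_j|\to\infty$. By ellipticity and strict convexity of the exponential, there are $R'$ and $c>0$ such that
$$\mathbb E_je^{-\varepsilon|X_{j+1}|}\ge(1+c)e^{-\varepsilon|X_j|}\qquad\text{whenever }|X_j|,|Y_j|\ge R'.\tag{5.3}$$

Let $n$ be large, let $k$ satisfy (5.2), and put $g=|G_k|$ and $L=\lceil\log^2n\rceil$. We claim that $X$ visits a ball of radius $R_A$ within $2L$ steps, with conditional probability at least $c_An^{-1/2}$. This is trivial if $g$ is below a suitable constant. Otherwise, ellipticity brings $X$ to $|X|\le g-R'-2$ in a bounded number of steps, with probability at least $c_A$.

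From there, stop when $|X|\le R'$, when $|X|\ge g-R'-1$, or after $L$ steps. Meanwhile $G$ moves by $O(L^2/n)\le1$, so $|Y|\ge R'$ until we stop. Let $q$ be the probability of stopping with $|X|\le R'$. By (5.3), the process $(1+c)^{-j}e^{-\varepsilon|X_j|}$ is a submartingale, and optional stopping gives
$$e^{-\varepsilon(g-R'-2)}\le q+e^{-\varepsilon(g-R'-1)}+(1+c)^{-L}.$$
Since $e^{-\varepsilon g}\ge n^{-1/2}$, the claim follows.

Select successively the times satisfying (5.2), leaving more than $2L$ steps between them. With probability at least $1-C/A$, this yields at least $cn/L$ times in $[n,2n]$. Their conditional success probabilities then add up to at least $1$. Fatou's lemma along $n=4^i$ and (F1) give $\liminf|X_k|<\infty$ with probability at least $1-C/A$. Let $A\to\infty$. ∎
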